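\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\S{\mathbb{S}}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rque}{Remark}[section]
\numberwithin{equation}{section}

\title{A necessary and sufficient condition for the controllability\\
of the Vlasov-Poisson system in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the interior controllability of the Vlasov-Poisson system on the torus with an
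external force. In dimension two we determine all the pairs, made of a Lipschitz magnetic
field and a control zone, for which the system is exactly controllable. Either it is
controllable for large data in any time, or it is not even locally controllable in large
time. In dimension three we determine the vertical magnetic fields for which any open set
can serve as a control zone. In any dimension, we show that a zone is suitable for all
forces with linear growth if and only if it satisfies the geometric control condition.
This extends results of Glass and Han-Kwan \cite{GHK}.
\end{abstract}

\section{Introduction and main results}

Let $n\geq 2$ and let $\omega$ be a non-empty open subset of $\T^n=\R^n/\Z^n$. The
distribution function $f(t,x,v)$ of a plasma subject to a given force $F(t,x,v)$ and to a
source $G$ located in $\omega$ obeys
\begin{gather}
\label{Vlasov}
\partial_t f+v\cdot\nabla_x f+(F+\nabla_x\Phi)\cdot\nabla_v f=G,
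\qquad x\in\T^n,\quad v\in\R^n,\\
\label{Poisson}
\Delta_x\Phi=\int_{\R^n}f\,dv-\int_{\T^n\times\R^n}f\,dv\,dx .
\end{gather}
Write $\jb v=(1+|v|^2)^{1/2}$. All our forces are \emph{admissible}, meaning continuous on
$\R\times\T^n\times\R^n$ and locally Lipschitz in $(x,v)$, with
\[
|F|+|\nabla_xF|\leq C_F\jb v,\qquad |\nabla_vF|\leq C_F .
\]
We fix $\gamma>n$. A \emph{control} is a continuous function $G$ which vanishes for $x$
outside a compact subset of $\omega$. A \emph{solution} is a locally Lipschitz function $f$
on $[0,T]\times\T^n\times\R^n$, with $\jb v^\gamma f$ bounded, which satisfies
\eqref{Vlasov}--\eqref{Poisson} almost everywhere. The initial and final states are
functions $f_0,f_1\in C^1(\T^n\times\R^n)$ such that
\begin{equation}\label{Data}
\jb v^{\gamma+1}|f_i|+\jb v^{\gamma}|\nabla_{x,v}f_i|\in L^\infty\quad(i=0,1),
\qquad \int f_0\,dv\,dx=\int f_1\,dv\,dx .
\end{equation}
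We say that $f_0$ \emph{can be steered to $f_1$ in time $T$} if, for some control, there is
a solution of constant mass with $f(0)=f_0$ and $f(T)=f_1$. When $\Div_vF=0$, the constancy
of the mass is the usual neutrality constraint $\int G\,dv\,dx=0$.

\begin{defi}
The pair $(F,\omega)$ is \emph{globally controllable} if $f_0$ can be steered to $f_1$ in
time $T$ for all $T>0$ and all $f_0,f_1$ satisfying \eqref{Data}. It is \emph{obstructed}
if, for all $T>0$, $m>0$ and all positive $\vartheta_0\neq\vartheta_1$, it is impossible to
steer $f_0$ to $f_1$ in time $T$ when
\begin{equation}\label{Maxw}
f_i(x,v)=m\,(2\pi\vartheta_i)^{-n/2}\exp\big(-|v|^2/(2\vartheta_i)\big).
\end{equation}
\end{defi}

Since $m$ can be arbitrarily small, an obstructed pair is not locally controllable near
$0$, however large $T$ is.

Let us recall the earlier results. For $F=0$, Glass \cite{G03} proved controllability for
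small data when $n=2$ and $\omega$ is arbitrary, and for large data when $\omega$ contains
a hyperplane of the torus. Glass and Han-Kwan \cite{GHK} extended both theorems to bounded
Lipschitz forces. They also treated small data for $n=2$ and $F=b(x)v^\perp$, assuming that
$b\geq0$ and that every half-line meets a compact set on which $b>0$. They pointed out that
their methods reach neither large data with a magnetic field, nor general forces growing
linearly in $v$. The same scheme was later applied to the Vlasov-Maxwell system \cite{GHK2}
and, by Moyano, to fluid-kinetic systems \cite{M1,M2}.

\subsection{Results in the magnetic field case}

Let $b$ be a Lipschitz function on $\T^2$. We consider
\begin{equation}\label{Lorentz}
F=b(x_1,x_2)\,(v_2,-v_1)\ \text{ if }n=2,\qquad
F=b(x_1,x_2)\,(v_2,-v_1,0)\ \text{ if }n=3 .
\end{equation}
A direction $e\in\S^1$ is \emph{rational} if it is parallel to a non-zero vector of $\Z^2$.
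For such an $e$ we set $\nu=e^\perp=(e_2,-e_1)$. For $y\in\R$, the line
$\{\nu\cdot x=y\}$ projects onto a closed geodesic $\Gamma_e(y)$ of $\T^2$. We define
\[
b_e(y)=\text{the mean value of $b$ on }\Gamma_e(y),\qquad
Z_e(\omega)=\{y\in\R:\ \Gamma_e(y)\cap\omega=\emptyset\}.
\]
The connected components of $Z_e(\omega)$ are compact intervals, possibly reduced to
points. Our condition is the following.
\begin{itemize}
\item[\bf(S)] \emph{For every rational direction $e$, each component of $Z_e(\omega)$ has
a neighborhood on which $b_e\geq0$, or a neighborhood on which $b_e\leq0$.}
\end{itemize}
It involves only finitely many directions, since $Z_e(\omega)$ is empty for all the others.

\begin{thm}[Dimension two]\label{Th2D}
Let $n=2$ and let $F$ be given by \eqref{Lorentz}. If {\rm(S)} holds, then $(F,\omega)$ is
globally controllable. If {\rm(S)} fails, then $(F,\omega)$ is obstructed.
\end{thm}

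\begin{thm}[Arbitrary control zones]\label{Th3D}
Let $n\in\{2,3\}$ and let $F$ be given by \eqref{Lorentz}. If the mean values of $b$ on the
closed geodesics of $\T^2$ are all non-negative, or all non-positive, then $(F,\omega)$ is
globally controllable for every non-empty open set $\omega\subset\T^n$. Otherwise there is
a ball $\omega$ such that $(F,\omega)$ is obstructed.
\end{thm}

The hypotheses of \cite[Theorem 1.3]{GHK} force all these mean values to be positive. Thus
in that theorem the smallness of the data and the geometric condition on $b$ can both be
removed, and the dimension can be raised to three. The sign condition can be weakened, but
not removed.

\medskip
\noindent{\bf Examples.}
\begin{enumerate}
\item Theorem \ref{Th3D} applies to every $b\geq0$, for instance one supported in a small
disc.
\item For $b=1+\lambda(\cos2\pi x_1+\cos2\pi x_2)$, every open set is a suitable control
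zone if and only if $|\lambda|\leq1$. This field changes sign as soon as $|\lambda|>1/2$.
\item For $n=2$ and $b=\sin2\pi x_2$, the system is controllable if and only if $\omega$
meets both circles $\{x_2=0\}$ and $\{x_2=1/2\}$.
\end{enumerate}

The averages $b_e$ are already known to govern the high frequencies of linear magnetic
Schr\"odinger operators on $\T^2$. We refer to Morin and Rivi\`ere \cite{MR} for quantum
unique ergodicity, and to Le Balc'h, Niu and Sun \cite{LNS} for a sufficient and almost
necessary observability condition, which is a close relative of (S).

\subsection{Results for other force fields}

The next two theorems hold in any dimension $n\geq2$. The first one covers uniform magnetic
fields of any direction, linear friction, and their bounded perturbations.

\begin{thm}[Linear forces]\label{ThLin}
Let $F=A(t)v+F_0(t,x,v)$, where $A$ is a bounded continuous matrix function and $F_0$ is a
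bounded admissible force. Then $(F,\omega)$ is globally controllable for every non-empty
open set $\omega$.
\end{thm}

The second one settles the question of general forces. Following \cite{BLR}, we say that
$\omega$ satisfies the \emph{geometric control condition} if it meets every half-line
$x+\R^+e$, with $x\in\T^n$ and $e\in\S^{n-1}$.

\begin{thm}[General forces]\label{ThGen}
Let $\omega\subset\T^n$ be open and non-empty.
\begin{itemize}
\item[\rm(i)] For every admissible $F$, every $T>0$ and all compactly supported $f_0,f_1$
satisfying \eqref{Data}, $f_0$ can be steered to $f_1$ in time $T$.
\item[\rm(ii)] If $\omega$ satisfies the geometric control condition, then $(F,\omega)$ is
globally controllable for every admissible $F$.
\item[\rm(iii)] If it does not, then $(F,\omega)$ is obstructed for the Lorentz force of
some smooth stationary magnetic field. Moreover, given any $g_0:\R^+\to[1,\infty)$ tending
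to infinity, it is obstructed for some smooth admissible force with $|F|\leq g_0(|v|)$.
\end{itemize}
\end{thm}

The solutions that we construct have the following additional properties.

\begin{prop}\label{PropUniq}
In the positive results above, $f$ is non-negative outside $\omega$ if $f_0,f_1\geq0$, and
$f$ is $C^1$ if $\nabla_{x,v}F$ is continuous. It is the only solution with initial state
$f_0$ and control $G$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\nabla_xF$ is bounded;
\item[\rm(b)] $|f_i|+|\nabla f_i|\leq Ce^{-c|v|}$ for $i=0,1$ and some $c>0$;
\item[\rm(c)] $n=2$, $F$ is given by \eqref{Lorentz}, and none of the functions $b_e$ has a
zero.
\end{itemize}
\end{prop}

Cases (a) and (c) contain the two classes of forces of \cite{GHK}, except that we take $F$
continuous in time in order to get continuous controls. We do not claim uniqueness outside
these three cases. Nor do we classify, in dimension three, the individual pairs
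$(b,\omega)$ or the non-uniform magnetic fields which are not vertical.

\subsection{Organization of the paper}

Section \ref{SecStrat} describes the method and introduces the notion of capturing set. In
Section \ref{SecFP} we show that such a set yields global controllability. Capturing sets
are constructed in Section \ref{SecLin} for linear and general forces, and in Section
\ref{SecMag} for magnetic fields. All the negative results are proved in Section
\ref{SecObs}.

\section{Strategy of the proofs}\label{SecStrat}

\subsection{Notations}

The letter $J$ denotes a compact time interval of positive length. A \emph{subtorus} is a
closed connected subgroup $H$ of $\T^n$, possibly $\{0\}$. We denote by $\Pi$ the orthogonal
projection of $\R^n$ onto the normal space to $H$, which is the tangent space of the flat
torus $\T^n/H$.

Let $\cG$ be the Green function, $\Delta\cG=\delta_0-1$. Its gradient is integrable, and
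harmonic away from $0$. We use two classical facts. If $\rho$ is bounded, then
$\nabla\cG*\rho$ is bounded and log-Lipschitz, with constants $C\|\rho\|_\infty$. If $\rho$
is also Dini continuous, then $\nabla\cG*\rho$ is $C^1$, and its derivative has a bound and
a modulus of continuity depending only on those of $\rho$.

In particular the electric field of a solution is continuous, and log-Lipschitz in $x$. The
characteristics are therefore unique and depend continuously on their initial data. A
locally Lipschitz solution of a transport equation with continuous coefficients can be
estimated along every characteristic in the usual way: after mollification, the commutator
tends to zero locally uniformly.

For a non-empty open set $U\subset\T^n$ we put
\[
\cH(U)=\{\theta\in C^\infty(\T^n):\ \operatorname{Supp}\Delta\theta\subset U\}.
\]
We denote by $\cP(J,U)$ the space of finite sums $\sum\Lambda_i(t)\theta_i(x)$, where
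$\theta_i\in\cH(U)$ and $\Lambda_i$ is smooth and supported in the interior of $J$. These
potentials are created by charges placed in $U$.

\subsection{The return method and capturing sets}

As in \cite{G03,GHK}, we follow Coron's return method \cite{C96,C07}. Charges placed in
$\omega$ create a reference field which drives all the particles to $\omega$, where they
are absorbed. We treat the field of the particles themselves as an unknown bounded
perturbation.

\begin{defi}
Let $F$ be given. An \emph{$L$-curve} for the potential $\varphi$ on $J$ is a curve
$X:J\to\T^n$ whose velocity $V=\dot X$ is Lipschitz and satisfies
\[
|\dot V-F(t,X,V)-\nabla\varphi(t,X)|\leq L\quad\text{a.e.}
\]
An open set $U$ is \emph{capturing} if for all $J$ and all $L>0$ there is
$\varphi\in\cP(J,U)$ such that every $L$-curve for $\varphi$ on $J$ meets $U$.
\end{defi}

An open set containing a capturing set is capturing. By Gronwall's lemma, every $L$-curve
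satisfies
\begin{equation}\label{Speed}
\jb{V(t)}\leq e^{C_F|J|}\Big(\jb{V(s)}+\int_J\big(L+\|\nabla\varphi(t')\|_\infty\big)dt'\Big),
\qquad s,t\in J .
\end{equation}
We say that a property holds for \emph{fast} curves if it holds whenever $\min_J|V|$ exceeds
a threshold, which may depend on everything chosen before. For fast curves, the direction
$V/|V|$ is Lipschitz with constant $2C_F+1$, which depends neither on $L$ nor on $\varphi$.

All the positive results are deduced from the next statement.

\begin{prop}\label{PropMain}
Let $F$ be admissible, let $T>0$, and let $f_0,f_1$ satisfy \eqref{Data}. Assume that
\begin{itemize}
\item[\rm(A)] there is a capturing set $U\Subset\omega$, or that
\item[\rm(B)] $f_0$ and $f_1$ are compactly supported.
\end{itemize}
Then $f_0$ can be steered to $f_1$ in time $T$.
\end{prop}

Case (B) is Theorem \ref{ThGen}(i).

\subsection{Low velocities and large data}

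When a reference field is compressed into a short time, the external force becomes
negligible for all but very fast particles. So does the self-consistent field, provided
that the particles do not concentrate. This observation comes from \cite{G03,GHK}, where
non-concentration is ensured by a hyperplane contained in $\omega$. We obtain it for any
$\omega$ by an exponential change of time. It acts as a strong friction, so that particles
starting at rest follow a first order flow and cannot focus.

\subsection{High velocities}

In a magnetic field, a fast particle can avoid $\omega$ only by following closed geodesics
of some direction $e$. If its speed is $R$, its transverse coordinate roughly satisfies
\[
\ddot y\approx R\,b_e(y)+\nu\cdot\nabla\Phi .
\]
For large $R$, no control can compete with the first term. If that term has a sign in the
strip where the particle moves, we do not need to compete: we push one way and then the
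other, and one of the two pushes agrees with the magnetic force. If it changes sign, then
for one of the two directions of travel it repels the particles towards both sides of the
strip. By connectedness, some particle never leaves.

\section{From capturing sets to global controllability}\label{SecFP}

In this section we prove Propositions \ref{PropMain} and \ref{PropUniq}.

\subsection{Harmonic potentials}

The first part of the next lemma is a form of Runge's theorem. The second part is an
analogue of the potential flows used by Coron \cite{C96} and Glass \cite{G00} for the Euler
equation.

\begin{lem}\label{LemHarm}
Let $U\subset\T^n$ be open and non-empty.
\begin{itemize}
\item[\rm(i)] Let $W\supset U$ be open and connected. For all $\theta\in\cH(W)$ and
$\eps>0$ there is $\tilde\theta\in\cH(U)$ with $|\nabla\theta-\nabla\tilde\theta|\leq\eps$
on $\T^n\setminus W$.
\item[\rm(ii)] Assume that $U$ is invariant under a subtorus $H\neq\T^n$. There is an
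$H$-invariant $\theta\in\cP([0,1],U)$ such that every solution of $Y'=\nabla\theta(s,Y)$ on
$[0,1]$ meets $U$.
\end{itemize}
\end{lem}

\begin{proof}
Up to constants, the elements of $\cH(U)$ are the functions $\cG*\sigma$ with
$\sigma\in C_c^\infty(U)$ of mean zero.

(i) Let $\mu$ be a vector measure on the compact set $\T^n\setminus W$ which annihilates
$\nabla\cH(U)$. The function $z\mapsto\int\nabla\cG(x-z)\cdot d\mu(x)$ is harmonic in $W$
and constant in $U$, hence constant in $W$. So $\mu$ annihilates $\nabla\cH(W)$, and the
Hahn-Banach theorem applies.

(ii) We work on the flat torus $\T^n/H$, with its own Green function, and pull back the
result. At each point $x$, the vectors $\nabla\theta(x)$, $\theta\in\cH(U)$, fill the tangent
space. Indeed, if $\xi$ is orthogonal to all of them, then $z\mapsto\xi\cdot\nabla\cG(x-z)$
is constant on $U\setminus\{x\}$. It is harmonic on the complement of $\{x\}$, which is
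connected, even in dimension one. Hence the integrable function $\xi\cdot\nabla\cG$ is
constant, and its Fourier coefficients show that $\xi=0$.

By the inverse function theorem, the orbits of the group generated by the flows of these
gradients are open, so there is only one orbit. Thus each point has a neighborhood which is
carried into $U$ by a finite succession of such flows. Running the same flows backwards in
the reverse order brings every point of the torus back to its initial position. We cover
the torus by finitely many of these neighborhoods, and perform the corresponding round
trips one after the other, with smooth time profiles.
\end{proof}

\subsection{Design of the reference solution for low velocities}

To $\theta\in\cP([0,1],U)$ and $\kappa\geq1$ we associate $\psi\in\cP([0,1],U)$ and its
compressed version $\psi_\tau\in\cP([t_0,t_0+\tau],U)$, as follows:
\begin{equation}\label{DefPsi}
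t_\kappa(s)=\frac{1-e^{-\kappa s}}{1-e^{-\kappa}},\qquad
\psi(t_\kappa(s),x)=\frac{\kappa\,\theta(s,x)}{t_\kappa'(s)^2},\qquad
\psi_\tau(t,x)=\frac1{\tau^2}\,\psi\Big(\frac{t-t_0}\tau,x\Big).
\end{equation}
For any continuous curve $X$, a change of variables gives
\begin{equation}\label{Friction}
t_\kappa'(s)\int_0^{t_\kappa(s)}\nabla\psi(t,X(t))\,dt
=\int_0^s\kappa e^{-\kappa(s-\sigma)}\,\nabla\theta\big(\sigma,X(t_\kappa(\sigma))\big)\,d\sigma .
\end{equation}
Let $\overline X(t,x)$ solve $\partial_t^2\overline X=\nabla\psi(t,\overline X)$, with
$\overline X(0,x)=x$ and $\partial_t\overline X(0,x)=0$.

\begin{lem}\label{LemPulse}
Let $H,U,\theta$ be as in Lemma \ref{LemHarm}{\rm(ii)}. For $\kappa$ large enough,
$\overline X(t,\cdot)$ is a diffeomorphism of $\T^n$ for every $t\in[0,1]$. Moreover there
is $r_0>0$ such that each curve $\overline X(\cdot,x)$ passes through the center of a ball
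of radius $r_0$ contained in $U$.
\end{lem}

\begin{proof}
By \eqref{Friction}, the function $Y_\kappa(s,x)=\overline X(t_\kappa(s),x)$, lifted to
$\R^n$, satisfies
\[
Y_\kappa(s,x)=x+\int_0^s\big(1-e^{-\kappa(s-\sigma)}\big)\nabla\theta(\sigma,Y_\kappa(\sigma,x))\,d\sigma .
\]
Differentiating in $x$ and using Gronwall's lemma, we see that $\nabla_xY_\kappa$ is bounded
uniformly in $\kappa$. The exponential term therefore contributes $O(1/\kappa)$ both to this
equation and to its derivative. Hence $Y_\kappa(s,\cdot)$ converges in $C^1$, uniformly in
$s$, to the flow of $\nabla\theta$. The first claim follows, since diffeomorphisms form an
open set in the $C^1$ topology. By compactness the second claim holds for the flow with some
radius $2r_0$, so it holds for $Y_\kappa$ with radius $r_0$.
\end{proof}

We fix such a $\kappa$. Consider a curve on $[t_0,t_0+\tau]$ with $X(t_0)=x$ and
$|\dot V-\nabla\psi_\tau(t,X)|\leq N$. Rescaling time and applying Gronwall's lemma, we get,
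for $t\in[0,1]$,
\begin{equation}\label{Compare}
\dist\big(X(t_0+\tau t),\overline X(t,x)\big)
+\big|\tau V(t_0+\tau t)-\partial_t\overline X(t,x)\big|
\leq C_\psi\big(\tau|V(t_0)|+\tau^2N\big).
\end{equation}
Since $\psi$ is $H$-invariant, the same statement holds in $\T^n/H$, with $\Pi V$ in place
of $V$.

\begin{lem}\label{LemSlow}
Take $H=\{0\}$. There are constants $c,C>0$, depending only on $\psi$ and $C_F$, and vector
fields $u_\tau(t,x)$ with the following property. If $\tau\leq\min(1,1/L)$, then every
$L$-curve for $\psi_\tau$ on $[t_0,t_0+\tau]$
\begin{itemize}
\item[\rm(i)] meets $U$, provided that $\jb{V(t_0)}\leq c/\tau$;
\item[\rm(ii)] satisfies $|V(t)-u_\tau(t,X(t))|\leq C\jb{V(t_0)}$ for all
$t\in[t_0,t_0+\tau]$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{Speed} we may take $N=C(\jb{V(t_0)}+1/\tau)$. The right-hand side of
\eqref{Compare} is then at most $C\tau\jb{V(t_0)}$, which gives (i). Define $u$ by
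$u(t,\overline X(t,x))=\partial_t\overline X(t,x)$. By Lemma \ref{LemPulse}, $u$ is smooth
on $[0,1]\times\T^n$, hence Lipschitz. So \eqref{Compare} gives (ii) with
$u_\tau(t_0+\tau t,x)=u(t,x)/\tau$.
\end{proof}

\begin{lem}\label{LemFast}
Let $U$ be a non-empty open set. Assume that for all $J$ and $L$ there is
$\varphi\in\cP(J,U)$ for which the fast $L$-curves meet $U$. Then $U$ is capturing.
\end{lem}

\begin{proof}
Use the hypothesis on the first half of $J$. By \eqref{Speed}, the curves which have not met
$U$ have a uniformly bounded speed at the midpoint $t_0$. Add $\psi_\tau$ with $\tau$ small,
and apply Lemma \ref{LemSlow}(i).
\end{proof}

\subsection{Fixed point operator}

We begin the proof of Proposition \ref{PropMain}. In case (B), let $U\Subset\omega$ be any
ball. Let $m_0$ be the mass of $f_0$. We choose:
\begin{itemize}
\item[--] $\delta>0$ and a non-negative $\chi\in C_c^\infty(\omega)$, equal to $1$ on the
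$\delta$-neighborhood of $U$;
\item[--] $\rho_*\in C_c^\infty(\omega)$ and an even function
$\mathcal Z\in C_c^\infty(\R^n)$, both of integral $1$;
\item[--] a smooth $\eta:\R^+\to[0,1]$ with $\eta(0)=1$ and $\eta=0$ on $[1,\infty)$.
\end{itemize}
We shall build a controlled solution of mass $m_0$ on $[0,T/2]$, starting from $f_0$ and
equal to $m_0\rho_*(x)\mathcal Z(v)$ for $t\geq T/4$. This is enough, by the reversibility
argument of \cite{G03}. Indeed the change $(t,v)\mapsto(T-t,-v)$ replaces $F$ by
$F(T-t,x,-v)$, which is admissible and has the same capturing sets. The same construction
applied to $f_1(x,-v)$ thus provides the solution on $[T/2,T]$.

The parameters are chosen in the following order. First comes $R_0>0$, specified below.
Then we set
\[
L=\|\nabla\cG\|_{L^1}\big(R_0+(|m_0|+R_0)\|\rho_*\|_\infty\big).
\]
In case (A) we take $\varphi_1\in\cP([T/8,T/4],U)$ for which all $L$-curves on $[T/8,T/4]$
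meet $U$. In case (B) we take $\varphi_1=0$. Finally we choose
\begin{equation}\label{Tau}
0<\tau\leq\min\Big(1,\ \delta,\ \frac T8,\ \frac1{L+\|\nabla\varphi_1\|_\infty}\Big),
\end{equation}
requiring in case (B) that $\jb v\leq c/\tau$ on the support of $f_0$. The reference
potential is $\varphi=\psi_\tau+\varphi_1$, with $\psi_\tau$ as in Lemma \ref{LemSlow} and
$t_0=0$.

Let $\mathcal S$ be the closed ball of radius $R_0$ in $C^0([0,T/2]\times\T^n)$. For
$\rho\in\mathcal S$ put
\[
m(t)=m_0-\int\rho(t,x)\,dx,\qquad E=\nabla\cG*(\rho+m\rho_*),
\]
so that $|E|\leq L$. Let $(X,V)(s)$ be the characteristic of $F+\nabla\varphi+E$ which passes
through $(x,v)$ at time $t$. It is an $L$-curve for $\varphi$. We define
\begin{equation}\label{Defh}
h(t,x,v)=f_0(X(0),V(0))\ \eta\Big(\frac1\tau\int_0^t\chi(X(s))\jb{V(s)}\,ds\Big),
\qquad \mathcal V[\rho]=\int_{\R^n}h\,dv .
\end{equation}
The second factor describes the absorption. We have
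\begin{equation}\label{Absorb}
h(t,x,v)=0\quad\text{if $t\geq\tau$ and $X$ meets $U$ during $[0,t]$.}
\end{equation}
Indeed, either $X$ stays in the $\delta$-neighborhood of $U$ during the whole of $[0,t]$, or
it travels a distance at least $\delta$ inside it. In both cases the time integral in
\eqref{Defh} is at least $\tau$.

\subsection{Existence of a fixed point}

{\bf 1. Stability of $\mathcal S$.} For $t\leq\tau$, Lemma \ref{LemSlow}(ii) gives
\[
|h(t,x,v)|\leq C\jb{V(0)}^{-\gamma-1}\leq C\jb{v-u_\tau(t,x)}^{-\gamma-1}.
\]
If $t\geq\tau$ and $h(t,x,v)\neq0$, then $\jb{V(0)}>c/\tau$, by Lemma \ref{LemSlow}(i) and
\eqref{Absorb}. By \eqref{Speed} and \eqref{Tau},
\[
\jb v\leq C\big(\jb{V(0)}+1/\tau\big)\leq C\jb{V(0)},
\]
so that $|h(t,x,v)|\leq C\jb v^{-\gamma-1}$. Consequently $|\mathcal V[\rho]|\leq C_0$, where
$C_0>0$ depends on $f_0,\gamma,\psi,C_F,T$, but \emph{not} on $R_0$, $\varphi_1$ or $\tau$.
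We choose $R_0=C_0$, and obtain $\mathcal V(\mathcal S)\subset\mathcal S$.

From now on the constants may depend on all the parameters, but not on $\rho\in\mathcal S$.
By \eqref{Speed}, $\jb{V(s)}$ is comparable to $\jb v$, and $|h|\leq C\jb v^{-\gamma-1}$ at
all times.

\medskip\noindent
{\bf 2. Compactness.} Let $R\geq1$, and let $D(s)$ be the distance in phase space between
two characteristics of speed $O(R)$. As long as $D\leq1$ we have
$|\dot D|\leq CD\,(R+\log(1/D))$. Applying Gronwall's lemma to $R+\log(1/D)$, we find
$\alpha\in(0,1)$, independent of $R$, such that $D(s)\leq e^RD(t)^\alpha$ whenever the
right-hand side is less than $1$. With $r=|t-t'|+\dist(x,x')$, it follows that
\[
|h(t,x,v)-h(t',x',v)|\leq CR\,e^R(Rr)^\alpha\qquad\text{for }|v|\leq R .
\]
The region $|v|\geq R$ contributes at most $CR^{n-\gamma-1}$ to $\mathcal V[\rho]$. Taking
$R=\frac\alpha2\log(1/r)$, we get for small $r$
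\begin{equation}\label{Dini}
|\mathcal V[\rho](t,x)-\mathcal V[\rho](t',x')|\leq C\big(\log(1/r)\big)^{-(1+\gamma-n)} .
\end{equation}
By Ascoli's theorem, $\mathcal V(\mathcal S)$ is relatively compact.

\medskip\noindent
{\bf 3. Continuity.} If $\rho_j\to\rho$ in $\mathcal S$, the fields converge uniformly. The
characteristics converge too, since those of the limit field are unique. By dominated
convergence $\mathcal V[\rho_j]\to\mathcal V[\rho]$ pointwise, hence uniformly by
\eqref{Dini}.

\medskip
Schauder's theorem now gives a fixed point $\rho=\mathcal V[\rho]$.

\subsection{The fixed point solves the control problem}

\begin{proof}[End of the proof of Proposition \ref{PropMain}]
Since $\gamma>n$, the modulus \eqref{Dini} satisfies the Dini condition, so $\nabla_xE$ is
continuous. Hence the flow and $h$ are locally Lipschitz, and they are $C^1$ if
$\nabla_{x,v}F$ is continuous. Moreover
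\[
\partial_th+v\cdot\nabla_xh+(F+\nabla\varphi+E)\cdot\nabla_vh=G_0:=
\tau^{-1}\chi(x)\jb v\,f_0(X(0),V(0))\,\eta',
\]
where $\eta'$ is evaluated at the same point as $\eta$ in \eqref{Defh}. The function $G_0$ is
continuous and $O(\jb v^{-\gamma})$. Integrating this equation gives
\[
m'(t)=-\int(G_0+h\Div_vF)\,dv\,dx .
\]
This is continuous in $t$, because $h$ is continuous with values in $L^1$ and $\Div_vF$ is
bounded and weak-$*$ continuous with values in $L^\infty$. Set
\[
f=h+\mathcal Z(v)\big(\Delta\varphi(t,x)+m(t)\rho_*(x)\big).
\]
Then $f(0)=f_0$, the mass of $f$ is $m_0$, and its electric field is $\nabla\varphi+E$. The
term added to $h$ is $C^1$ and compactly supported in $\omega\times\R^n$. Hence $f$ solves
\eqref{Vlasov}--\eqref{Poisson} for some control $G$. Finally, \eqref{Absorb} shows that
$h=0$ for $t\geq T/4$, by the choice of $\varphi_1$ in case (A) and by Lemma
\ref{LemSlow}(i) in case (B). For these times $f=m_0\rho_*\mathcal Z$.
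\end{proof}

\begin{proof}[Proof of Proposition \ref{PropUniq}]
Only uniqueness remains to be proved. We first check that
\begin{equation}\label{GradV}
|\nabla_vf|\leq C\jb v^{-\gamma}.
\end{equation}
It suffices to consider $h$, the second half of the time interval being symmetric. Let
$\lambda=1$ in case (a) and $\lambda=\jb v^{1/2}$ otherwise. For two characteristics with
$\jb V$ and $\jb{\tilde V}$ comparable to $\jb v$, the quantity
$D=\lambda|X-\tilde X|+|V-\tilde V|$ satisfies $|\dot D|\leq C\lambda D$. Therefore
\[
|\nabla_vh(t,x,v)|\leq Ce^{C\lambda t}\big(|\nabla f_0|+\jb v|f_0|\big)(X(0),V(0)).
\]
This gives \eqref{GradV} in cases (a) and (b). In case (c) we use Lemma \ref{LemStrict}
below, whose proof is independent of the present one. It shows that if $|v|$ is large and
$t\geq C\jb v^{-1/2}$, the characteristic meets $U$ during $[0,t]$. Its length exceeds
$\delta$, so $h(t,x,v)=0$. Thus $\lambda t$ is bounded on the support of $h$, and
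\eqref{GradV} follows again.

We conclude as in \cite{UO}. Let $\tilde f$ be another solution, with potential
$\tilde\Phi$. The difference $\tilde f-f$ is transported by the force $F+\nabla\tilde\Phi$,
with source $\nabla(\Phi-\tilde\Phi)\cdot\nabla_vf$. By \eqref{Speed} and \eqref{GradV}, the
bounded function $N(t)=\|\jb v^\gamma(\tilde f-f)(t)\|_\infty$ satisfies
$N(t)\leq C\int_0^tN$. Hence it vanishes.
\end{proof}

\section{Linear and general external fields}\label{SecLin}

\subsection{With the geometric control condition}

\begin{proof}[Proof of Theorem \ref{ThGen}{\rm(ii)}]
By compactness of $\T^n\times\S^{n-1}$, there are $\ell,r>0$ such that every segment of
length $\ell$ contains the center of a ball of radius $2r$ included in $\omega$. Let
$U\Subset\omega$ be the set of points at distance more than $r$ from $\T^n\setminus\omega$.
Fast $L$-curves for $\varphi=0$ have arbitrarily large length and arbitrarily small
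curvature, so they meet $U$. We conclude by Lemma \ref{LemFast} and Proposition
\ref{PropMain}.
\end{proof}

\subsection{Enlarging the control zone at high velocity}

In this paragraph $F$ is any admissible force, $H\neq\T^n$ is a subtorus, and $U$ is a
non-empty $H$-invariant open set. Let $\S_H$ be the unit sphere of the range of $\Pi$. For
$e\in\S_H$ let $H_e$ be the closure of $H+\R e$. It is a subtorus of larger dimension than
$H$. By the \emph{direction} of a curve we mean here $\Pi V/|\Pi V|$.

\begin{lem}\label{LemLine}
Let $U'\Subset U$ be open and let $e\in\S_H$. There are $\ell_e,\eps_e>0$ such that a $C^1$
curve meets $U$ as soon as it starts in $U'+H_e$, its direction stays within $\eps_e$ of
$e$, and $\int|\Pi V|\,dt\geq\ell_e$.
\end{lem}

\begin{proof}
The set $H+\R^+e$ is dense in $H_e$. Hence for $x$ in the compact set $\overline{U'}+H_e$,
the half-line $x+\R^+e$ meets $U$. By compactness there are $\ell_e,r>0$ such that each such
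segment $x+[0,\ell_e]e$ contains the center of a ball of radius $r$ included in $U$. In
$\T^n/H$, the curve parametrized by arc length stays within $\eps_e\ell_e$ of $x+se$ for
$s\leq\ell_e$. We take $\eps_e=r/(2\ell_e)$.
\end{proof}

Fix a ball $B\Subset U$ and take $U'=B$. We call $e\in\S_H$ \emph{good} if $B+H_e$ is
capturing. Let $\mathcal O\subset\S_H$ be the union, over all good $e$, of the open caps of
center $e$ and radius $\eps_e$.

\begin{lem}\label{LemRed}
For each compact set $Q\subset\mathcal O$ there is $\lambda\in(0,1)$ with the following
property. For all $J$ and $L$, there are $\varphi\in\cP(J,B)$ and $M>0$ such that an
$L$-curve for $\varphi$ on $J$ meets $U$ whenever $\min_J|\Pi V|\geq M$ and its direction
stays within $\lambda$ of one point of $Q$.
\end{lem}

\begin{proof}
Cover $Q$ by the caps of finitely many good directions $e^1,\dots,e^k$. Choose $\lambda$ so
that each closed cap of radius $\lambda$ centered in $Q$ lies in one of them. Take disjoint
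intervals $J_1,\dots,J_k$ in the first half of $J$.

The set $W_i=B+H_{e^i}$ is capturing, so there is $\tilde\varphi_i\in\cP(J_i,W_i)$ for which
all $(L+1)$-curves on $J_i$ meet $W_i$. It is also connected, so Lemma \ref{LemHarm}(i)
gives $\varphi_i\in\cP(J_i,B)$ with $|\nabla\varphi_i-\nabla\tilde\varphi_i|\leq1$ outside
$W_i$. An $L$-curve for $\varphi_i$ which avoided $W_i$ would be an $(L+1)$-curve for
$\tilde\varphi_i$, which is absurd. Hence every $L$-curve for $\varphi=\sum\varphi_i$ meets
every $W_i$ during the first half of $J$. We conclude by Lemma \ref{LemLine}, with
$M=2\max_i\ell_{e^i}/|J|$.
\end{proof}

\subsection{Proof of Theorem \ref{ThLin}}

In view of Proposition \ref{PropMain}, it is enough to prove the following.

\begin{prop}\label{PropLin}
For $F$ as in Theorem \ref{ThLin}, every non-empty open set is capturing.
\end{prop}

\begin{proof}
Increasing $L$, we may assume that $F_0=0$. We prove by descending induction on $\dim H$
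that every non-empty $H$-invariant open set $U$ is capturing. This is trivial for $H=\T^n$.
For $H\neq\T^n$, the induction hypothesis says that all directions are good. Let $\lambda$
be given by Lemma \ref{LemRed} for $Q=\S_H$.

Let $J=[t_0,t_2]$ and $L$ be given. Consider the $n$-dimensional space of the solutions of
$\dot w=A(t)w$. Its subspaces $\{w:\Pi w=0\text{ on }[t_0,t]\}$ decrease with $t$, so there
are only finitely many of them. After decreasing $t_2$, we can find $t_1\in(t_0,t_2)$ such
that the subspaces for $t_1$ and $t_2$ coincide. In finite dimension, two seminorms with the
same kernel are equivalent. Hence for some $D>0$ and all $w$,
\[
\|\Pi w\|_{C^1(J)}\leq D\,S(w),\qquad\text{where } S(w)=\max_{[t_0,t_1]}|\Pi w| .
\]
Cut $[t_0,t_1]$ into intervals of length at most $\lambda/(8D)$, and use on each of them the
potential of Lemma \ref{LemRed}. To an $L$-curve we associate the solution $w$ with
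$w(t_0)=V(t_0)$. Then $|V-w|\leq C_1$ on $[t_0,t_1]$, with $C_1$ independent of the curve.

Let $t_*\in[t_0,t_1]$ be such that $|\Pi w(t_*)|=S(w)$. On a small interval containing $t_*$,
\[
|\Pi V(t)-\Pi w(t_*)|\leq C_1+\lambda S(w)/8 .
\]
So there is $S_0$ such that, if $S(w)\geq S_0$, Lemma \ref{LemRed} applies on that interval
and the curve meets $U$.

For the remaining curves we add, on $[t_1,t_1+\tau]$, the $H$-invariant potential
$\psi_\tau$ provided by Lemma \ref{LemPulse}. On this interval $|V-w|\leq C/\tau$. If
$S(w)\leq S_0$, then $|\Pi V(t_1)|\leq S_0+C_1$ and
\[
|\Pi\dot V-\nabla\psi_\tau(t,X)|\leq|\Pi\dot w|+|A(V-w)|+L\leq C/\tau .
\]
By \eqref{Compare} in $\T^n/H$, the curve stays within $O(\tau)$ of one of the curves
$\overline X(\cdot,x)$, modulo $H$. For $\tau$ small enough, it meets $U$.
\end{proof}

\section{External magnetic field case}\label{SecMag}

In this section $n\in\{2,3\}$ and $F$ is given by \eqref{Lorentz}. We prove the positive
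parts of Theorems \ref{Th2D} and \ref{Th3D}. We denote by $X'$ and $V'$ the first two
components of $X$ and $V$. When $n=3$, vectors of $\R^2$ are regarded as horizontal vectors,
and $\Gamma_e(y)$ stands for $\Gamma_e(y)\times\T$. Let $\overline b$ be the mean value of
$b$ on $\T^2$.

\subsection{The transverse motion}

Let $e\in\S^1$ be rational, let $\ell$ be the length of the closed geodesics of direction
$e$, and let $d=1/\ell$. Then $\Gamma_e$ and $b_e$ are $d$-periodic, and $b_e$ has mean
$\overline b$. Every point is within distance $d$ of every $\Gamma_e(y)$, and
$|b_e-\overline b|\leq d\,\|\nabla b\|_\infty$. For each $\eps>0$, only finitely many
directions have $d\geq\eps$.

Given a curve, we lift it to $\R^n$ and set $y(t)=\nu\cdot X(t)$.

\begin{lem}\label{LemTrans}
There is $C_*>0$, depending only on $b$, $e$ and $L$, such that to each $L$-curve, for any
potential $\varphi$, one can associate a Lipschitz function $p(t)$ with
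\begin{equation}\label{Trans}
|\dot y-p|\leq C_*,\qquad
\big|\dot p-(e\cdot V)\,b_e(y)-\nu\cdot\nabla\varphi(t,X)\big|\leq C_*(1+|p|)\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde b(x)=b(x)-b_e(\nu\cdot x)$ and $a(x)=\ell^{-1}\int_0^\ell s\,\tilde b(x+se)\,ds$.
The function $a$ is Lipschitz on $\T^2$, and an integration by parts shows that its
derivative in the direction $e$ is the continuous function $\tilde b$. Hence, almost
everywhere,
\[
\frac d{dt}a(X')=(e\cdot V)\,\tilde b(X')+O(|\dot y|).
\]
On the other hand $\nu\cdot F=b\,(e\cdot v)$. So $p=\dot y-a(X')$ satisfies \eqref{Trans}.
\end{proof}

\begin{lem}\label{LemExit}
Let $y$ and $p$ be Lipschitz functions on a time interval $I$, with
\[
|\dot y-p|\leq C_*,\qquad \dot p\geq\mu-C_*(1+|p|).
\]
Assume that $y$ stays in an interval of length $d$. If $\mu$ is large enough in terms of
$C_*$, then $|I|\leq4(1+d)/\sqrt\mu$.
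\end{lem}

\begin{proof}
For large $\mu$ we have $\dot p\geq\mu/2$ where $|p|\leq2\sqrt\mu$. So $I$ splits into at
most three consecutive intervals, on which respectively $p<-\sqrt\mu$, $|p|\leq\sqrt\mu$ and
$p>\sqrt\mu$. The middle one has length at most $4/\sqrt\mu$. On each of the other two, $y$
is monotone with $|\dot y|\geq\sqrt\mu/2$, so the length is at most $2d/\sqrt\mu$.
\end{proof}

We shall push the particles with the following potentials. Let $W$ be an \emph{open strip},
that is, the union of the $\Gamma_e(y)$ for $y$ in an open interval. Let $B$ be a ball
meeting $W$. Then
\begin{equation}\label{Push}
\text{there is }\theta\in\cH(B)\text{ such that }\nu\cdot\nabla\theta\geq1\text{ on }\T^n\setminus W .
\end{equation}
Indeed, $\cH(W)$ contains a $d$-periodic function of $\nu\cdot x$ whose slope is $2$ outside
$W$. Since $W$ is connected, we can apply Lemma \ref{LemHarm}(i) with $U=B\cap W$.

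\subsection{Design of the reference solution in dimension two}

\begin{prop}\label{Prop2D}
If $n=2$ and {\rm(S)} holds, there is a capturing set $U\Subset\omega$.
\end{prop}

\begin{proof}
{\bf 1.} We first find a non-empty open set $U'\Subset\omega$ such that, for every rational
$e$, the function $b_e$ does not take both signs on any component of $Z_e(U')$.

Let $\omega_j\Subset\omega$ be non-empty open sets increasing to $\omega$. Only finitely many
directions have $Z_e(\omega_1)\neq\emptyset$, so it suffices to show, for each fixed $e$,
that $\omega_j$ is suitable for large $j$. If not, there are compact intervals
$I_j\subset Z_e(\omega_j)\cap[0,2d]$ on which $b_e$ takes both signs. Along a subsequence,
they converge to an interval contained in $\bigcap_jZ_e(\omega_j)=Z_e(\omega)$. They
eventually lie in the neighborhood provided by (S), a contradiction.

\medskip\noindent
{\bf 2.} Choose an open set $U$ with $U'\Subset U\Subset\omega$, and a ball $B\subset U'$.
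Let $\mathcal D$ be the finite set of the rational $e\in\S^1$ with $Z_e(U')\neq\emptyset$.
For $e\in\mathcal D$, let $\theta_e$ be given by \eqref{Push} for the strip $B+\R e$.

Let $J$ and $L$ be given. We choose smooth functions $\Lambda_e^\pm(t)$, $e\in\mathcal D$,
with disjoint supports inside the first half of $J$, such that $\Lambda_e^\pm=1$ on some
interval $J_e^\pm$. We set
\[
\varphi(t,x)=\mu\sum_{e\in\mathcal D}\big(\Lambda_e^+(t)-\Lambda_e^-(t)\big)\theta_e(x).
\]
Here $\mu$ is so large that, for each $e\in\mathcal D$, Lemma \ref{LemExit} applies and
gives a bound smaller than $|J_e^\pm|$. This is possible because $C_*$ does not depend on
$\varphi$.

\medskip\noindent
{\bf 3.} By Lemma \ref{LemFast}, it suffices to rule out a sequence of $L$-curves $X_j$
which avoid $U$ and satisfy $\min_J|V_j|\to\infty$. After extraction, their directions
converge uniformly to a continuous function $e(t)$.

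Fix $t<\max J$. Apply Lemma \ref{LemLine}, with $H=\{0\}$, on a short interval starting at
$t$. It shows that $X_j(t)\notin U'+H_{e(t)}$ for large $j$. In particular
$U'+H_{e(t)}\neq\T^2$, which means that $e(t)\in\mathcal D$. Since $\mathcal D$ is finite,
$e(t)$ is a constant $e$.

By Lemma \ref{LemLine} again, for large $j$ the curve $X_j$ avoids $U'+\R e$ during the whole
first half of $J$. During that time $y_j$ stays in one component of $Z_e(U')$, whose length
is less than $d$. Moreover $e\cdot V_j>0$ and $\nu\cdot\nabla\theta_e(X_j)\geq1$. If
$b_e\geq0$ on this component, \eqref{Trans} gives
\[
\dot p_j\geq\mu-C_*(1+|p_j|)\quad\text{on }J_e^+,
\]
which contradicts Lemma \ref{LemExit}. If $b_e\leq0$, we argue in the same way with
$(-y_j,-p_j)$ on $J_e^-$.
\end{proof}

Together with Proposition \ref{PropMain}, this proves the first assertion of Theorem
\ref{Th2D}, and that of Theorem \ref{Th3D} for $n=2$. We also record the estimate used in the
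proof of uniqueness.

\begin{lem}\label{LemStrict}
Let $n=2$, and assume that none of the $b_e$ has a zero. Fix $J$, $L$, a smooth potential
$\varphi$ and a non-empty open set $U$. There is $C$ such that, for large $R$, an $L$-curve
with $\min|V|\geq R$ meets $U$ during each subinterval of $J$ of length $C/\sqrt R$.
\end{lem}

\begin{proof}
Otherwise there are curves of speed at least $R_j\to\infty$ which avoid $U$ on intervals
$I_j$ with $|I_j|\sqrt{R_j}\to\infty$. Shortening $I_j$ and extracting, we may also assume
that $|I_j|\to0$ and that the directions converge uniformly to a constant $e$. Let
$B\Subset U$ be a ball. By Lemma \ref{LemLine}, for large $j$ the curve avoids $B+H_e$ during
the first half of $I_j$. So $e$ is rational, and during that time $y_j$ stays in an interval
of length $d$. By \eqref{Trans}, Lemma \ref{LemExit} applies to $(y_j,p_j)$ or to
$(-y_j,-p_j)$ with $\mu=\frac12R_j\min|b_e|$. This contradicts $|I_j|\sqrt{R_j}\to\infty$.
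\end{proof}

\subsection{Design of the reference solution in dimension three}

\begin{prop}\label{Prop3D}
Let $n=3$, and assume that $b_e\geq0$ for all rational $e$. Then every non-empty open set
$U\subset\T^3$ is capturing.
\end{prop}

The reflection $x_2\mapsto-x_2$ reduces the case of non-positive averages to this one. So
Propositions \ref{Prop3D} and \ref{PropMain} give the first assertion of Theorem \ref{Th3D}
for $n=3$.

If $\overline b=0$, all the $b_e$ vanish. Then all the Fourier coefficients of $b$ vanish,
and Proposition \ref{PropLin} applies. We assume from now on that $\overline b>0$, and we fix
a ball $B\Subset U$. The idea is to force the horizontal velocity to rotate, until the
direction of the particle becomes good.

For $e\in\S^1$, put $\underline b(e)=\min b_e$ if $e$ is rational, and
$\underline b(e)=\overline b$ otherwise. The set
\[
\mathcal E=\{e\in\S^1:\ \underline b(e)<\overline b/2\}
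\]
is finite and consists of rational directions.

Consider a sequence of $L$-curves on $J$, for a fixed potential, with $\min|V_j'|\to\infty$.
Write $V_j'=|V_j'|(\cos\alpha_j,-\sin\alpha_j)$. Then $|V_j'|$ varies by $O(1)$ on $J$, and
\begin{equation}\label{Angle}
\dot\alpha_j=b(X_j')+O(1/|V_j'|).
\end{equation}
Up to extraction and to multiples of $2\pi$, the $\alpha_j$ converge uniformly to a Lipschitz
function $\alpha$. We call $e(t)=(\cos\alpha(t),-\sin\alpha(t))$ a \emph{limit horizontal
direction}. We claim that
\begin{equation}\label{Rotation}
0\leq\underline b(e(t))\leq\dot\alpha(t)\leq\|b\|_\infty\quad\text{a.e.}
\end{equation}
Only the middle inequality needs a proof. Fix $t$ and $\eps>0$. There is a length $\ell$ such
that the mean of $b$ on every segment of length $\ell$ and direction $e(t)$ is at least
$\underline b(e(t))-\eps$. For irrational directions this follows from unique ergodicity. The
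same holds, with $2\eps$, on arcs of length $\ell$ whose direction is close enough to $e(t)$.
Cutting $X_j'$ into such arcs and using \eqref{Angle}, we get
$\alpha(t_2)-\alpha(t_1)\geq(\underline b(e(t))-2\eps)(t_2-t_1)$ for $t_1<t_2$ close to $t$.
This proves \eqref{Rotation}.

The rotation can therefore stop only in $\mathcal E$. The next lemma restarts it.

\begin{lem}\label{LemExpel}
For all $e\in\mathcal E$, $J$ and $L$, there is $\varphi\in\cP(J,B)$ for which no limit
horizontal direction is identically equal to $e$ on $J$.
\end{lem}

\begin{proof}
{\bf 1. The potential.} Choose $z_0$ with $b_e(z_0)>0$. Choose $z_0<z_2<z_1<z_0+d$ such that
$\Gamma_e(z_1)$ and $\Gamma_e(z_2)$ meet $B$. Then choose $\delta>0$ with
\[
z_0<z_2-\delta,\qquad z_2+\delta<z_1-3\delta,\qquad z_1+\delta<z_0+d .
\]
For $i=1,2$, let $\theta_i$ be given by \eqref{Push} for the strip $|y-z_i|<\delta$. Put
$\theta=\Lambda_1\theta_1+\Lambda_2\theta_2$, where $\Lambda_1,\Lambda_2\geq0$ are smooth,
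have integral $2d$, and are supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. Fix
$\kappa\geq1$ with $2\|\nabla\theta\|_\infty/\kappa\leq\delta/2$. We take $\varphi=\psi_\tau$,
as defined in \eqref{DefPsi}, where $t_0$ is the midpoint of $J$ and $\tau\leq\min(1,|J|/4)$
will be chosen in Step 3.

Suppose that there are $L$-curves with $R_j=\min|V_j'|\to\infty$, whose horizontal directions
converge uniformly to $e$. Then $p_j=o(R_j)$ uniformly, and $e\cdot V_j\geq R_j/2$ for large
$j$. Integrating \eqref{Trans}, we find that $\int_Jb_e(y_j)\,dt\to0$. Since $b_e\geq0$,
\begin{equation}\label{NoTime}
|\{t\in J:\ y_j(t)\in P\}|\to0,\qquad\text{where }P=\{y:\ b_e(y)>b_e(z_0)/2\}.
\end{equation}
We also have, for large $j$,
\begin{equation}\label{Lower}
\dot p_j\geq\nu\cdot\nabla\varphi(t,X_j)-C_*(1+|p_j|).
\end{equation}

\noindent
{\bf 2. The curves are confined.} Let $\beta\leq0$ be a smooth $d$-periodic function with
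$\beta'=1$ outside $P$. Let $I$ be the first or the last quarter of $J$, so that $\varphi=0$
on $I$. If $|p_j|>M\geq2C_*+1$ throughout $I$, then on $I$
\[
\frac d{dt}\,\frac{\beta(y_j)}{p_j}
=\beta'(y_j)\frac{\dot y_j}{p_j}+|\beta(y_j)|\frac{\dot p_j}{p_j^2}
\geq\frac12-C\,\mathbf 1_P(y_j)-\frac CM .
\]
The integral of the left-hand side is at most $2\|\beta\|_\infty/M$. By \eqref{NoTime}, this
is impossible for large $j$ once $M$ is large enough, and this choice of $M$ depends neither
on $\tau$ nor on the sequence.

So for large $j$ we have $|p_j|\leq M$ at some time of each of the two quarters. Integrating
\eqref{Lower} from the first of these times gives $p_j(t_0)\geq-M'$, with $M'$ again
independent of $\tau$ and of the sequence. Integrating it forward from the first time and
backward from the second, we see that $p_j$ is bounded on $[t_0,t_0+\tau]$, uniformly in $j$.
Thus the $y_j$ are uniformly Lipschitz on this interval. By \eqref{NoTime}, for large $j$
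they cannot take a value in $z_0+d\Z$ there. We fix such a $j$ and drop the index. Changing
the lift, we have
\begin{equation}\label{Confined}
z_0<y<z_0+d\quad\text{on }[t_0,t_0+\tau].
\end{equation}

\noindent
{\bf 3. They cannot be confined.} Let $q$ be the solution of
\[
\dot q=\nu\cdot\nabla\varphi(t,X(t))-C_*(1+|q|),\qquad q(t_0)=-M' .
\]
On $[t_0,t_0+\tau]$ we have $p\geq q$ by \eqref{Lower}, and $|q|\leq C/\tau$. Hence
\[
\dot y(t)\geq\int_{t_0}^t\nu\cdot\nabla\varphi(t',X(t'))\,dt'-C ,
\]
where $C$ depends neither on $\tau$ nor on the curve. For $s\in[0,1]$ and
$t=t_0+\tau t_\kappa(s)$, set $Y(s)=y(t)$ and $g(s)=\nu\cdot\nabla\theta(s,X(t))$. By
\eqref{Friction},
\[
\frac{dY}{ds}\geq k(s)-C\tau,\qquad\text{where }
k(s)=\int_0^s\kappa e^{-\kappa(s-\sigma)}g(\sigma)\,d\sigma .
\]
We choose $\tau$ so that $C\tau\leq\delta/2$. Since $k=g-\kappa^{-1}dk/ds$ and
$|k|\leq\|\nabla\theta\|_\infty$, we obtain
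\begin{equation}\label{FirstOrder}
Y(s_2)-Y(s_1)\geq\int_{s_1}^{s_2}g(s)\,ds-\delta\qquad\text{for }0\leq s_1\leq s_2\leq1 .
\end{equation}

On $[0,\frac12]$ we have $g\geq\Lambda_1$ wherever $Y\leq z_1-\delta$. If $Y<z_1-\delta$ on
the whole of this interval, then $Y$ increases by at least $2d-\delta>d$, against
\eqref{Confined}. So there is a last $s_1\leq\frac12$ with $Y(s_1)\geq z_1-\delta$, and
\eqref{FirstOrder} gives $Y(\frac12)\geq z_1-2\delta$.

On $[\frac12,1]$, as long as $Y\geq z_2+\delta$ we have $g\geq\Lambda_2$, and hence
$Y\geq z_1-3\delta>z_2+\delta$. This therefore persists up to $s=1$. Then
$Y(1)-Y(\frac12)\geq2d-\delta>d$, which again contradicts \eqref{Confined}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop3D}]
{\bf 1.} We use Lemma \ref{LemRed} with $H=\{0\}$. The following directions $\xi\in\S^2$ are
good.
\begin{itemize}
\item[--] Those with rationally independent coordinates, since then $B+H_\xi=\T^3$.
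\item[--] The two poles. Here $B+H_\xi=B'\times\T$, where $B'$ is a disc. The horizontal part
of an $L$-curve, for a potential independent of $x_3$, is an $L$-curve in $\T^2$. And $B'$ is
capturing by Proposition \ref{Prop2D}.
\item[--] The horizontal irrational directions. Here $B+H_\xi=\T^2\times I$, where $I$ is
open, and $F$ has no vertical component. Take a potential depending only on $(t,x_3)$ which,
during a fixed subinterval of time, has a large slope $\mu$ outside $I$. Then apply Lemma
\ref{LemExit} to $(X_3,V_3)$.
\end{itemize}
A circle of latitude other than the equator meets each great circle in at most two points.
So every non-trivial arc of a circle of latitude contains a good direction.

\medskip\noindent
{\bf 2.} Let $J$ and $L$ be given. Shrinking $J$, we may assume that $\|b\|_\infty|J|$ is
smaller than $2\pi$ and than the angle between any two distinct points of $\mathcal E$. Let
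$\eps_0=\overline b\,|J|/6$. For $\xi\in\S^2$, let $A_\xi$ be the set of the images of $\xi$
by the rotations about the vertical axis with angles in $[0,\eps_0]$. By Step 1, every
$A_\xi$ meets $\mathcal O$. By compactness of $\S^2$, there is a compact set
$Q\subset\mathcal O$ whose interior meets every $A_\xi$. In particular the poles are interior
to $Q$. Let $\lambda$ be given by Lemma \ref{LemRed}.

Cut $J$ into three equal consecutive intervals $J_1,J_2,J_3$. On disjoint subintervals of
$J_2$ we use the potentials of Lemma \ref{LemExpel}, one for each $e\in\mathcal E$. We cut
$J_1$ and $J_3$ into intervals of length at most $\lambda/(2C_F+1)$, and use on each of them
the potential of Lemma \ref{LemRed}. Thus a fast curve meets $U$ if its direction belongs to
$Q$ at some time of $J_1\cup J_3$.

\medskip\noindent
{\bf 3.} Suppose that some $L$-curves with $\min|V_j|\to\infty$ avoid $U$. After extraction,
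their directions converge uniformly to a function $\xi(t)$. By Step 2, $\xi(t)$ is not
interior to $Q$ for $t\in J_1\cup J_3$. Its latitude is constant, because $|V_j'|$ and the
vertical velocity vary by $O(1)$. So it is not a pole, and it defines a limit horizontal
direction $e(t)$.

By \eqref{Rotation} and the choice of $|J|$, the set $\{t\in J:e(t)\in\mathcal E\}$ is an
interval, possibly empty, on which $e(t)$ is constant. By Lemma \ref{LemExpel} it does not
contain $J_2$. It is therefore disjoint from $J_1$ or from $J_3$. On that interval
$\dot\alpha\geq\overline b/2$, so $\xi(t)$ turns by at least $\eps_0$ and enters the interior
of $Q$. This is a contradiction, and Lemma \ref{LemFast} concludes the proof.
\end{proof}

\section{Obstructions to controllability}\label{SecObs}

Suppose that a solution joins the two Maxwellians \eqref{Maxw} in time $T$. Let
$K\subset\omega$ be a compact set outside which the control vanishes, and let $E=\nabla\Phi$.
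This field is bounded, continuous, and log-Lipschitz in $x$. In each of the situations below
we shall find, for all large $R$, a characteristic of $F+E$ such that
\begin{equation}\label{Trapped}
X(t)\notin K\ \text{ for }t\in[0,T],\qquad |V(0)|=R+O(1),\qquad|V(T)|=R+O(1).
\end{equation}
Since $f$ is constant along it, we get $R^2/\vartheta_0=R^2/\vartheta_1+O(R)$. This
contradicts $\vartheta_0\neq\vartheta_1$, and shows that $(F,\omega)$ is obstructed.

\subsection{When an average of the magnetic field changes sign}

The following argument is an instance of Wa\.zewski's topological principle \cite{Wa}.

\begin{prop}\label{PropTrap}
Let $n\in\{2,3\}$, let $F$ be given by \eqref{Lorentz}, and let $e$ be rational. Assume that
$b_e$ takes both signs on an open interval $I$. For all large $R$, there is a characteristic
of $F+E$ with $|V|=R+O(1)$ and $y\in I$ on $[0,T]$.
\end{prop}

\begin{proof}
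There are $y_-<y_+$, a sign $\sigma=\pm1$ and $c,\delta>0$ such that
$I_0=[y_--\delta,y_++\delta]\subset I$ and
\[
\sigma b_e\leq-c\ \text{ on }[y_--\delta,y_-],\qquad
\sigma b_e\geq c\ \text{ on }[y_+,y_++\delta].
\]
Let $C_*$ be given by Lemma \ref{LemTrans}, with $\varphi=0$ and $L=1+\|E\|_\infty$. Let
$\zeta$ be the affine function with $\zeta(y_\pm)=\pm(2C_*+2)$. For $z\in[y_-,y_+]$, consider
the characteristic with
\[
X(0)=z\nu,\qquad V(0)=\sigma Re+\zeta(z)\nu .
\]
Both $|V|$ and $|V'|$ are equal to $R+O(1)$ on $[0,T]$. Suppose, for a contradiction, that for
each $z$ the function $y$ reaches $\partial I_0$ at a first time $t_z<T$.

We first claim that $\sigma e\cdot V\geq R/2$ on $[0,t_z]$ if $R$ is large. By \eqref{Angle},
the angle between $V'$ and $\sigma e$ varies at a bounded rate. Before reaching $\pi/4$, it
would stay in $[\pi/8,\pi/4]$ during a time bounded from below. During that time $y$ would
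move by an amount of order $R$, which is impossible in $I_0$. This proves the claim. By
\eqref{Trans}, it follows that on $[0,t_z]$
\begin{equation}\label{Repel}
\dot p\geq cR/4\qquad\text{whenever }y\in[y_+,y_++\delta]\text{ and }|p|\leq C_*+2 .
\end{equation}

Assume that $y(t_z)=y_++\delta$, and consider the time interval between the last passage at
$y_+$ and $t_z$. By \eqref{Repel}, the inequality $|p|\leq C_*+1$ holds there only during a
time $O(1/R)$, in which $y$ moves by $O(1/R)$. When $p<-C_*-1$, the function $y$ decreases.
Since $y$ increases by $\delta$, we must have $p>C_*+1$ at some time, and by \eqref{Repel}
this persists until $t_z$. Hence $\dot y(t_z)\geq1$. In the same way, $\dot y(t_z)\leq-1$ if
$y(t_z)=y_--\delta$.

All the exits are thus transversal. By continuous dependence on the initial data, the exit
point $y(t_z)$ is a locally constant function of $z$, hence a constant. But for $z=y_+$ we have
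$p(0)\geq C_*+2$. By \eqref{Repel}, $p$ then stays above $C_*+1$, so that $y$ increases and
exits at $y_++\delta$. Likewise, for $z=y_-$ it exits at $y_--\delta$. This is the desired
contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Th2D}]
If (S) fails, there is a component of some $Z_e(\omega)$ such that $b_e$ takes both signs on
each of its neighborhoods. The set $\{y:\Gamma_e(y)\cap K=\emptyset\}$ is open and contains
this component. So it contains an open interval on which $b_e$ takes both signs, and
Proposition \ref{PropTrap} gives \eqref{Trapped}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Th3D}]
Assume that the mean values of $b$ on closed geodesics take both signs. All the functions
$b_e$ have the same mean $\overline b$, so one of them takes both signs. It does so on an open
interval $I$ of length less than $d$. Take for $\omega$ a ball which misses $\Gamma_e(y)$ for
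all $y\in\overline I$, and apply Proposition \ref{PropTrap}.
\end{proof}

\begin{rque}
The convention that controls are compactly supported in $\omega$ matters only in borderline
cases. If $b_e$ takes both signs on a component of $Z_e(\omega)$ itself, the proof applies to
any source which vanishes outside $\omega$.
\end{rque}

\subsection{When the geometric control condition fails}

\begin{proof}[Proof of Theorem \ref{ThGen}{\rm(iii)}]
Some half-line avoids the open set $\omega$. So does its closure, which is a translate of a
subtorus of positive dimension. Hence some closed geodesic $\Gamma=x_0+\R e$, with $|e|=1$,
avoids $\omega$. Let $a\geq0$ be a smooth function on $\T^n$ which vanishes exactly on
$\Gamma$, with $e\cdot\nabla a=0$ and $|\nabla a|\leq1$. Note that $a$ is bounded from below
on $K$ by a positive constant. For each of the two forces below we consider the characteristic
starting from $(x_0,Re)$.

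\medskip\noindent
{\bf 1.} Let $F=(v\cdot\nabla a)e-(v\cdot e)\nabla a$. This is the Lorentz force of the vector
potential $-a(x)e$. Since $F\cdot v=0$, we have $|V|=R+O(1)$. The quantity
\[
\mathcal I=|V|-e\cdot V+a(X)\ \geq\ a(X)
\]
vanishes at $t=0$, and
\[
\dot{\mathcal I}=E\cdot\Big(\frac V{|V|}-e\Big)\leq\|E\|_\infty\sqrt{\frac{2\mathcal I}{|V|}} .
\]
Hence $a(X)=O(1/R)$ on $[0,T]$, which gives \eqref{Trapped}.

\medskip\noindent
{\bf 2.} Choose a smooth non-decreasing function $g\geq1$ on $\R$, with bounded derivative and
tending to infinity, such that $g(s)\leq g_0(r)$ whenever $r\geq\max(s,0)$. The force
$F=-g(e\cdot v)\nabla a(x)$ is admissible, and $|F|\leq g_0(|v|)$. Since $e\cdot F=0$, we have
$e\cdot V=R+O(1)$, and so $g(e\cdot V)=g(R)+O(1)$. Let $V_\perp=V-(e\cdot V)e$ and
\[
\mathcal I=\frac{|V_\perp|^2}{2g(e\cdot V)}+a(X).
\]
Then $\mathcal I(0)=0$ and, for large $R$,
\[
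\dot{\mathcal I}=\frac{V_\perp\cdot E}{g}-\frac{|V_\perp|^2g'}{2g^2}\,(e\cdot E)
\leq C\Big(\sqrt{\frac{\mathcal I}{g(R)}}+\frac{\mathcal I}{g(R)}\Big).
\]
Hence $g(R)\,\mathcal I$ is bounded on $[0,T]$. Thus $V_\perp=O(1)$, and $a(X)\to0$ uniformly
as $R\to\infty$. This gives \eqref{Trapped} again.
\end{proof}

\end{document}
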